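\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ku}{\operatorname{Ku}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Unirational Abel--Jacobi Fibers and Ulrich Bundles on Cubic Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a smooth complex cubic threefold $X$ and a moduli space $M$ of stable objects in its Kuznetsov component with $\dim M>10$, we prove that the general fiber of the Abel--Jacobi map from $M$ to the intermediate Jacobian of $X$ is irreducible and unirational. Li, Lin, Pertusi and Zhao showed that these fibers are Fano for primitive classes and left their unirationality open. Our theorem does not assume primitivity.

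The proof uses Hecke correspondences attached to the lines on $X$. As consequences, the Abel--Jacobi map has unirational general fiber on the moduli space of stable Ulrich bundles of each rank $r\geq 4$, and on components of the Hilbert scheme of $X$ parametrizing smooth curves of arbitrarily large degree.
\end{abstract}
\maketitle

\section{Introduction}

Three subjects meet in this paper: Abel--Jacobi maps of cubic threefolds, moduli of stable objects in Kuznetsov components, and the unirationality of Fano varieties. We work over $\CC$.

Let $X\subseteq\PP^4$ be a smooth cubic threefold with intermediate Jacobian $J$. The \textit{Kuznetsov component} of $X$ is the category
\[
\Ku(X)=\{E\in D^b(X) : H^{\bullet}(E)=H^{\bullet}(E(-1))=0\}.
\]
It contains the ideal sheaves of lines and, up to a twist, all Ulrich bundles. It carries a natural stability condition \cite{BLMS,PY}. For each nonzero numerical class $v$, the stable objects of class $v$ form a smooth irreducible moduli space $M(v)$ of dimension $1-\chi(v,v)$, and the second Chern class defines an \textit{Abel--Jacobi map}
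\[
\alpha:M(v)\rightarrow J.
\]
This map plays the role of the determinant map on a moduli space of vector bundles on a curve. The fibers of the determinant map are unirational in every rank and degree, and rational in the coprime case \cite{KS}. We prove the analogue of the first statement.

\begin{thm}
\label{main}
Let $X$ be any smooth cubic threefold, and let $v$ be a numerical class of $\Ku(X)$ with $\dim M(v)>10$. Then $\alpha:M(v)\rightarrow J$ is dominant, and its general fiber is irreducible and unirational.
\end{thm}

The closest earlier result is due to Li, Lin, Pertusi and Zhao \cite{LLPZ}. For primitive $v$ with $\dim M(v)>5$ they proved that the general fiber of $\alpha$ is a smooth Fano variety, and that these Fano varieties are all stably birational to one another once $\dim M(v)\geq 23$. In Section 1.2 of \textit{loc.~cit.}~they single out two properties, known for curves, which they were unable to establish: unirationality and Picard number one. Theorem \ref{main}, together with the known descriptions of the small moduli spaces, settles the first of these for every primitive class. Up to autoequivalence exactly one class remains open, that of Ulrich bundles of rank 3; see Section \ref{small}. We prove nothing about the Picard number.

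Stable Ulrich bundles of every rank $r\geq2$ exist on $X$ \cite{CH,LMS}, and their moduli space is irreducible \cite{FP}. Their class is $r$ times that of the ideal sheaf of a line, so it is never primitive. For $r=2$ the Abel--Jacobi map is birational, by work of Markushevich--Tikhomirov, Iliev--Markushevich and Druel \cite{MT,IM,Dru}. In higher rank we obtain the following.

\begin{cor}
\label{ulrich}
For each $r\geq4$, the Abel--Jacobi map on the moduli space of stable Ulrich bundles of rank $r$ on $X$ is dominant, and its general fiber is irreducible and unirational.
\end{cor}

When $X$ is given by $w^3=f(x_1,\dots,x_4)$, this is a statement about irreducible representations of the generalized Clifford algebra of $f$ (Remark \ref{clifford}).

The corresponding question for curves on $X$ is older. Harris, Roth and Starr \cite{HRS} proved unirationality of the general Abel--Jacobi fibers for curves of degree at most 5, and Voisin \cite{Voi} proved rational connectedness for elliptic sextics on a general cubic. The Serre correspondence turns Corollary \ref{ulrich} into examples of unbounded degree.

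\begin{cor}
\label{curves}
For each $r\geq4$, the Hilbert scheme of $X$ has an irreducible component whose general member is a smooth connected curve of degree $r(3r-1)/2$, and whose Abel--Jacobi map is dominant with irreducible unirational general fiber.
\end{cor}

We close the introduction with a sketch of the proof of Theorem \ref{main}. On a curve, a general bundle with fixed determinant is an extension of one fixed bundle by another, and unirationality follows at once. In $\Ku(X)$ the general stable object is again an extension of smaller ones \cite{LLPZ}. However, the two factors have to move, and they move in varieties with nonconstant maps to $J$.

We therefore move inside a fiber in many short steps, which are modeled on the Hecke transformations of Narasimhan--Ramanan \cite{NR}. Fix an object $B$. Given a morphism $E\rightarrow B$, complete it to a triangle
\begin{equation}
\label{hecke}
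E'\rightarrow E\rightarrow B\rightarrow E'[1]
\end{equation}
and vary the connecting morphism in the vector space $\Ext^1(B,E')$. This gives a rational family through $E$ on which $\alpha$ is constant. Two things must be checked before such steps are of use. The first is that $E'$ is a general stable object when $E$ is, even though $B$ is held fixed. The second is that repeated steps fill out a whole fiber of $\alpha$.

The first point comes down to the surjectivity of a Yoneda product with values in $\Ext^1(B,B)$. We compute this product on a degenerate object built from lines, using the tangent bundle theorem of Clemens--Griffiths (Lemma \ref{pairing}). The resulting correspondences reduce the theorem to one series of primitive classes.

For these classes, each general line on $X$ gives $M(v)$ a birational fibration in projective spaces. Chains of fibers sweep out unirational subvarieties, and the maximal ones are the fibers of a rational map (Lemma \ref{chains}). To identify this map with $\alpha$, we adapt an argument of Hwang--Mok \cite{HM}: a general line in one of our projective spaces misses any given subset of codimension 2, whereas it meets every divisor that dominates $J$. The details are in Proposition \ref{core}.

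\section{Preliminaries}

\subsection{The Kuznetsov Component}

Let $\mathsf{O}(E)=\mathbb{L}_{\cO_X}(E(1))$, where $\mathbb{L}_{\cO_X}$ denotes left mutation through $\cO_X$. By \cite{Kuz}, $\mathsf{O}$ is an autoequivalence of $\Ku(X)$ with $\mathsf{O}^3\cong[2]$, and the Serre functor of $\Ku(X)$ is $\mathsf{S}\cong\mathsf{O}[1]$. We put $\mathsf{R}=\mathsf{O}^{-1}[1]$, so that
\begin{equation}
\label{rot}
\mathsf{R}^3\cong[1],\qquad \mathsf{S}\cong\mathsf{R}^5 .
\end{equation}
Let $F$ be the Fano surface of lines on $X$. For $\ell\in F$ and $j\in\mathbb{Z}$ we write $A_j(\ell)=\mathsf{R}^j\cI_\ell$, and we denote the numerical class of this object by $a_j$.

The numerical Grothendieck group of $\Ku(X)$ has basis $a_0,a_1$, and $a_{j-1}+a_{j+1}=a_j$ for all $j$. The Euler form is
\begin{equation}
\label{euler}
\chi(pa_0+qa_1,\;xa_0+ya_1)=-(p+q)x-qy .
\end{equation}

We use the stability condition of \cite{BLMS}. By \cite{PY} it is Serre invariant, and the sheaves $\cI_\ell$ are stable. Acting by $\widetilde{\mathrm{GL}}{}_2^+(\mathbb{R})$, which does not change the stable objects, we normalize it so that $\mathsf{R}$ raises all phases by $1/3$, and so that $A_j(\ell)$ has phase $j/3$ and central charge $e^{\pi ij/3}$. Phases are denoted by $\phi$. A positive combination of $a_j$ and $a_{j+1}$ is always given its phase in $[j/3,(j+1)/3]$. The \textit{width} of an object is the difference between its largest and smallest Harder--Narasimhan phases.

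Writing $|v|$ for the modulus of the central charge, we may restate (\ref{euler}) as
\[
\chi(v,w)=-\tfrac{2}{\sqrt3}\,|v|\,|w|\cos\pi\bigl(\phi(w)-\phi(v)+\tfrac16\bigr).
\]
In particular,
\begin{equation}
\label{negative}
\chi(v,w)<0\quad\text{whenever}\quad 0\leq\phi(v)-\phi(w)<\tfrac23 .
\end{equation}
Since $\mathsf{S}$ raises phases by $5/3$, Serre duality shows that for semistable $E_1,E_2$
\begin{equation}
\label{noext2}
\Ext^k(E_1,E_2)=0\quad\text{whenever}\quad k\geq2 \text{ and } \phi(E_1)\leq\phi(E_2).
\end{equation}

\subsection{Moduli Spaces and Abel--Jacobi Maps}

Let $\mathfrak{M}$ be the algebraic stack of objects of $\Ku(X)$ without negative self-extensions. Stability and semistability are open conditions on $\mathfrak{M}$, the width is upper semicontinuous, and the semistable objects of a given class and phase form a stack of finite type \cite{BLM}. By (\ref{noext2}) this last stack is smooth of dimension $-\chi(v,v)$. We write $\cM(v)$ for its stable locus and $M(v)$ for the coarse space of $\cM(v)$. A family of objects over a smooth variety $T$ is \textit{complete} if $T\rightarrow\mathfrak{M}$ is smooth.

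The Abel--Jacobi map sends $E$ to the class of $c_2(E)-c_2(E_0)$, where $E_0$ is a base point; it is a morphism \cite{LLPZ}. We put $M(v,c)=\alpha^{-1}(c)$. All first Chern classes on $X$ are multiples of the hyperplane class. Hence, up to constants depending only on the numerical classes, $\alpha$ is additive in triangles, is preserved by $\mathsf{O}$, and changes sign under $[1]$ and $\mathsf{R}$.

We need the following results of Li, Lin, Pertusi and Zhao, all of which are stated in Section 1.2 of \cite{LLPZ}.

\begin{thm}
\label{llpz}
Let $v$ be a nonzero numerical class.
\begin{itemize}
\item[(i)] The moduli space of semistable objects of class $v$ is nonempty and irreducible.
\item[(ii)] If $v$ is primitive, then $M(v)$ is smooth and projective.
\item[(iii)] If $v$ is primitive and $\dim M(v)>5$, then $\alpha$ is surjective with connected fibers, and for general $c$ the image of $H^2(M(v),\mathbb{Z})\rightarrow H^2(M(v,c),\mathbb{Z})$ has rank at most $1$. \hfill\qedsymbol
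\end{itemize}
\end{thm}

\subsection{Objects Attached to Lines}

The map $\ell\mapsto A_j(\ell)$ identifies $F$ with $M(a_j)$ \cite{BMMS,PY}. Under this identification $\alpha$ is a translate of $(-1)^j\alpha_F$, where $\alpha_F:F\rightarrow J$ is the Abel--Jacobi map for lines. Write $\PP^4=\PP(V)$, and let $\widehat\ell\subseteq V$ be the plane corresponding to a line $\ell$. The tangent bundle theorem reads as follows.

\begin{thm}
\label{tangent}
\cite{CG} There is an isomorphism $T_0J\cong V$ under which $d\alpha_F$ maps $T_\ell F$ isomorphically onto $\widehat\ell$ for every $\ell\in F$. \hfill\qedsymbol
\end{thm}

\begin{lem}
\label{lines}
If $\ell$ and $m$ are disjoint lines on $X$, then $\Hom(A_i(\ell),A_j(m))$ is one-dimensional for $j-i\in\{2,3\}$ and is zero otherwise.
\end{lem}

\begin{proof}
We may take $i=0$. The normal bundle of a line has degree 0, so derived duality gives a triangle
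\begin{equation}
\label{dual}
\cO_X\rightarrow\cI_\ell^{\vee}\rightarrow\cO_\ell[-1].
\end{equation}
Thus $\RHom(\cI_\ell,\cO_X)=\CC\oplus\CC[-1]$. Its map to $\RHom(\cI_\ell,\cO_m)=\CC$ is an isomorphism in degree 0, so $\RHom(\cI_\ell,\cI_m)=\CC[-1]$. By (\ref{rot}) this proves the lemma for $j\equiv0 \pmod 3$. Serre duality exchanges $j$ and $5-j$, and so proves it for $j\equiv2\pmod 3$.

Applying (\ref{dual}) to $m$, we find $\mathsf{O}(\cI_m^\vee(-1)[1])\cong\mathbb{L}_{\cO_X}\cO_m\cong\cI_m[1]$. In other words $A_1(m)\cong\cI_m^\vee(-1)[1]$. By Serre duality on $X$, the complex $\RHom(\cI_\ell,A_1(m))$ is dual, up to a shift, to $H^\bullet(\cI_{\ell\cup m}(-1))$, which is zero. This is the remaining case.
\end{proof}

\subsection{Stability of General Extensions}

The next lemma is the usual estimate for Harder--Narasimhan strata, as in \cite{DL}.

\begin{lem}
\label{strata}
Let $(E_t)_{t\in T}$ be a complete family of objects of class $v$ and width less than $2/3$, with $\Ext^k(E_t,E_t)=0$ for $k\geq2$. Let $v=v_1+\dots+v_s$ with $s\geq2$ and
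\[
\phi(v_1)\geq\dots\geq\phi(v_s)>\phi(v_1)-\tfrac23 .
\]
Consider the set of $t$ for which $E_t$ has a filtration with semistable factors of classes $v_1,\dots,v_s$, the first factor being a subobject. This set has codimension at least
\[
\sum_{i<j}-\chi(v_i,v_j),
\]
and every term of this sum is positive. In particular, the general $E_t$ is stable.
\end{lem}

\begin{proof}
Let $E_1,\dots,E_s$ be semistable of the given classes. For $i\geq j$ the complex $\RHom(E_i,E_j)$ lies in degrees 0 and 1, by (\ref{noext2}) and because the phases differ by less than 1. The stack of filtrations in question is therefore a tower of vector bundle stacks over the product of the stacks of semistable objects, and it has dimension $-\sum_{i\geq j}\chi(v_i,v_j)$. Its map to $\mathfrak{M}$ is representable, and $\mathfrak{M}$ is smooth of dimension $-\chi(v,v)$ at each $E_t$. This gives the bound, and positivity is (\ref{negative}). An $E_t$ which is not stable has a filtration of one of these countably many types.
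\end{proof}

It follows from Theorem \ref{llpz}(i) and Lemma \ref{strata} that $M(v)$ is nonempty and irreducible for every $v\neq0$.

\begin{defn}
An ordered pair $(G,B)$ of objects of $\Ku(X)$ is \textit{regular} if $\RHom(G,B)$ is concentrated in degree 0 and $\RHom(B,G)$ is concentrated in degree 1. Either complex is allowed to vanish.
\end{defn}

Regularity is an open condition, and on the regular locus of a family the spaces $\Hom(G,B)$ and $\Ext^1(B,G)$ form vector bundles. Note that $(G,B)$ is regular if and only if $(B[-1],G)$ is.

\begin{lem}
\label{extensions}
Let $u,b$ be classes with $0<\phi(b)-\phi(u)<2/3$, and assume that the open substack $\mathcal{U}\subseteq\cM(u)\times\cM(b)$ of regular pairs $(G,B)$ is nonempty. Let $\mathbb{V}\rightarrow\mathcal{U}$ be the vector bundle with fibers $\Ext^1(B,G)$. Then the morphism $\mathbb{V}\rightarrow\mathfrak{M}$ taking an extension to its middle term is smooth, Lemma \ref{strata} applies to the family of middle terms, and the general middle term is stable.
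\end{lem}

\begin{proof}
Let $G\rightarrow E\rightarrow B$ be such an extension. The obstruction to deforming it along a given deformation of $E$ lies in $\Ext^1(G,B)=0$, so the morphism is smooth. The width of $E$ is at most $\phi(b)-\phi(u)$. Finally, $\Ext^k(E,E)=0$ for $k\geq2$ by regularity and (\ref{noext2}).
\end{proof}

\section{Hecke Correspondences}

Correspondences of the kind studied in this section underlie the stable birational equivalences of \cite{LLPZ}. We need them for non-primitive classes as well, and with control over the third term of the triangle, so we construct them directly.

\subsection{Linked classes}

\begin{defn}
A triangle (\ref{hecke}) is \textit{regular} if $E'$, $E$ and $B$ are stable and both $(E',B)$ and $(E,B)$ are regular pairs. The classes $v'$ and $v=v'+b$ are \textit{linked} if there is a regular triangle whose terms have classes $v'$, $v$ and $b$.
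\end{defn}

Suppose that $v'$ and $v$ are linked, and let $\mathcal{P}$ be the stack of regular triangles with these classes. A triangle is determined either by the morphism $E\rightarrow B$ or by the morphism $B\rightarrow E'[1]$. Consequently each of the projections
\begin{equation}
\label{twoways}
\cM(v')\times\cM(b)\longleftarrow\mathcal{P}\longrightarrow\cM(v)\times\cM(b)
\end{equation}
presents $\mathcal{P}$ as a dense open substack of a vector bundle over a dense open substack of the target. The fibers of these bundles are $\Ext^1(B,E')$ and $\Hom(E,B)$, respectively.

Since $M(v)$ need not carry a universal family, we prove a statement slightly stronger than unirationality.

\begin{defn}
A class $v$ has \textit{property} (U) if $\alpha:M(v)\rightarrow J$ is dominant and, for general $c\in J$, there is a family of objects of $M(v,c)$ over an open subset $T$ of an affine space such that $T\rightarrow M(v,c)$ has dense image.
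\end{defn}

\begin{prop}
\label{transfer}
If $v'$ and $v$ are linked, then $v'$ has property \textnormal{(U)} if and only if $v$ does.
\end{prop}

\begin{proof}
Fix $B$ in the image of $\mathcal{P}$, and let $\mathcal{P}_B$ be the stack of regular triangles with third term $B$. By (\ref{twoways}) it is open and dense in a vector bundle over a dense open substack of $\cM(v')$, and likewise for $\cM(v)$. The two Abel--Jacobi maps differ on $\mathcal{P}_B$ by a translation, so one is dominant if the other is. Let $c'$ and $c$ be corresponding general points of $J$, and let $\mathcal{P}_{B,c}$ be the common fiber. A dense open subset meets the general fiber of a morphism in a dense subset, so $\mathcal{P}_{B,c}$ has dense image in both $M(v',c')$ and $M(v,c)$.

Suppose that a family $(E'_t)_{t\in T}$ dominates $M(v',c')$, with $T$ open in an affine space. After shrinking $T$, the spaces $\Ext^1(B,E'_t)$ form a trivial vector bundle. An open subset of its total space dominates $\mathcal{P}_{B,c}$, and hence dominates $M(v,c)$. The converse is proved in the same way with the spaces $\Hom(E_t,B)$.
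\end{proof}

To produce regular triangles we use the Yoneda product
\begin{equation}
\label{yoneda}
\mu:\Hom(G,B)\times\Ext^1(B,G)\rightarrow\Ext^1(B,B),\qquad \mu(g,e)=g[1]\circ e .
\end{equation}

\begin{prop}
\label{criterion}
Let $w,b$ be classes with $1/3<\phi(b)-\phi(w)<2/3$. Suppose that there is a regular pair $(G,B)$ of classes $w,b$ satisfying the following conditions:
\begin{itemize}
\item[(i)] $B$ is stable.
\item[(ii)] $G$ has width less than $2/3$, and $\Ext^k(G,G)=0$ for $k\geq2$.
\item[(iii)] There exist $g$ and $e$ such that $\mu(g,-)$ and $\mu(-,e)$ are both surjective.
\end{itemize}
Then $w$ and $w+b$ are linked, and so are $w-b$ and $w$.
\end{prop}

\begin{proof}
By (ii) and Lemma \ref{strata}, $G$ deforms to a stable object. Regularity and (iii) are open conditions. We may therefore assume that $(G,B)$ is a general point of $\cM(w)\times\cM(b)$, and that $g$ and $e$ are general. Both are nonzero, because $\Ext^1(B,B)\neq0$.

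Let $G\rightarrow E\rightarrow B$ be the extension with class $e$. Its middle term is stable by Lemma \ref{extensions}. The long exact sequences show that the only groups which could prevent $(E,B)$ from being regular are
\[
\Ext^1(E,B)=\operatorname{coker}\mu(-,e),\qquad \Hom(B,E)=\ker\bigl(\CC\xrightarrow{\,e\,}\Ext^1(B,G)\bigr).
\]
Both vanish, so $w$ and $w+b$ are linked.

Now complete $g$ to a triangle $E'\rightarrow G\rightarrow B$. Then $E'$ is a general extension of $G$ by $B[-1]$. The pair $(B[-1],G)$ is regular and $0<\phi(G)-\phi(B[-1])<2/3$, so $E'$ is stable by Lemma \ref{extensions}. The only groups which could prevent $(E',B)$ from being regular are
\[
\Ext^2(B,E')=\operatorname{coker}\mu(g,-),\qquad \Ext^{-1}(E',B)=\ker\bigl(\CC\xrightarrow{\,g\,}\Hom(G,B)\bigr).
\]
These vanish as well, so $w-b$ and $w$ are linked.
\end{proof}

\subsection{Computing a Yoneda product}

Let $\ell_0,\ell_1$ be general lines. By Lemma \ref{lines} the pair $(A_0(\ell_0),A_1(\ell_1))$ is regular, and there is a unique nonsplit extension
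\[
A_0(\ell_0)\rightarrow P(\ell_0,\ell_1)\rightarrow A_1(\ell_1).
\]
The object $P=P(\ell_0,\ell_1)$ is stable by Lemma \ref{extensions}; it has class $a_0+a_1$ and phase $1/6$. The space $M(a_0+a_1)$ has dimension 4, and by Theorem \ref{tangent} the composition $F\times F\dashrightarrow M(a_0+a_1)\rightarrow J$ has injective differential at $(\ell_0,\ell_1)$. Hence $P$ is a general point of $M(a_0+a_1)$, and $d\alpha$ identifies $\Ext^1(P,P)$ with the hyperplane
\[
H_P:=\widehat{\ell}_0+\widehat{\ell}_1\subseteq V .
\]

If $\ell$ is a third general line, Lemma \ref{lines} shows that $(P,A_2(\ell))$ is regular, and that $\Hom(P,A_2(\ell))$ and $\Ext^1(A_2(\ell),P)$ are one-dimensional. Let $g$ and $e$ be generators.

\begin{lem}
\label{pairing}
The products $g[1]\circ e\in\Ext^1(A_2(\ell),A_2(\ell))$ and $e\circ g\in\Ext^1(P,P)$ are nonzero. The image of each under $d\alpha$ spans the one-dimensional space $\widehat\ell\cap H_P$.
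\end{lem}

\begin{proof}
Let
\[
P\xrightarrow{\ \iota\ }E\xrightarrow{\ \rho\ }A_2(\ell)
\]
be the extension with class $e$. The object $E$ has class $a_0+a_1+a_2=2a_1$, and it is stable by Lemma \ref{extensions}. Letting the three lines vary, we obtain a rational map $F^3\dashrightarrow M(2a_1)$ from a sixfold to a fivefold. Choose a nonzero tangent vector $(t_0,t_1,t)$ in the kernel of its differential at $(\ell_0,\ell_1,\ell)$. Composing with $\alpha$ and using Theorem \ref{tangent}, we get
\[
t_0-t_1+t=0\quad\text{in }V,\qquad t_0\in\widehat\ell_0,\quad t_1\in\widehat\ell_1,\quad t\in\widehat\ell .
\]
Since $\widehat\ell_0\cap\widehat\ell_1=0$, we have $t\neq0$. The general line $\ell$ does not lie in the hyperplane $\PP(H_P)$, so $t$ spans $\widehat\ell\cap H_P$.

Our tangent vector gives a first-order deformation of the triangle which is trivial on $E$. Let $\xi\in\Ext^1(P,P)$ and $\eta\in\Ext^1(A_2(\ell),A_2(\ell))$ be the classes of the deformations of the outer terms. Then $d\alpha(\xi)=-t$ and $d\alpha(\eta)=t$, so both are nonzero. Because $\iota$ and $\rho$ deform, we have $\iota[1]\circ\xi=0$ and $\eta\circ\rho=0$. By the long exact sequences, $\xi$ is a multiple of $e\circ g$ and $\eta$ is a multiple of $g[1]\circ e$. The lemma follows.
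\end{proof}

\subsection{Existence of regular triangles}

From now on we abbreviate $ma_0+na_1$ to $(m,n)$. Thus $a_2=(-1,1)$.

\begin{prop}
\label{links}
The following classes are linked:
\begin{itemize}
\item[(i)] $(m+1,n-1)$ and $(m,n)$, as well as $(m,n)$ and $(m-1,n+1)$, for all $m,n\geq2$.
\item[(ii)] $(r,0)$ and $(r-1,2)$, for all $r\geq4$.
\end{itemize}
\end{prop}

\begin{proof}
All lines in this proof are chosen generally and independently; in particular they are pairwise disjoint.

For (i), we apply Proposition \ref{criterion} with $w=(m,n)$, $B=A_2(\ell)$ and
\[
G=P_1\oplus P_2\oplus\bigoplus_{i=1}^{m-2}A_0(\ell'_i)\oplus\bigoplus_{j=1}^{n-2}A_1(\ell''_j),
\]
where $P_1$ and $P_2$ are the objects attached to two pairs of lines. The phase condition holds because $0<\phi(w)<1/3$. The object $G$ has width at most $1/3$. Lemma \ref{lines} and (\ref{noext2}) show that $(G,B)$ is regular and that $\Ext^k(G,G)=0$ for $k\geq2$.

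Let $g_i,e_i$ be the generators belonging to $P_i$, and put $g=g_1+g_2$ and $e=e_1+e_2$. The images of $\mu(g,-)$ and $\mu(-,e)$ both contain $g_1[1]\circ e_1$ and $g_2[1]\circ e_2$. By Lemma \ref{pairing}, these vectors correspond to the points in which $\ell$ meets the hyperplanes $\PP(H_{P_1})$ and $\PP(H_{P_2})$. The two points are distinct, since $\ell$ misses the plane cubic curve cut out on $X$ by the two hyperplanes. The two vectors therefore span $\Ext^1(B,B)\cong\widehat\ell$.

For (ii), take $w=(r,0)$, $B=\mathsf{R}P$ and $G=\bigoplus_{i=1}^rA_0(\ell'_i)$, where $P=P(\ell_0,\ell_1)$. Here $B$ has class $a_1+a_2=(-1,2)$ and phase $1/2$, and $G$ is semistable of phase 0. The functor $\mathsf{R}^2$ carries $(A_0(\ell'_i),B)$ to $(A_2(\ell'_i),P[1])$. It follows that $(G,B)$ is regular, and that on the $i$-th summand the product (\ref{yoneda}) becomes the product $e_i\circ g_i\in\Ext^1(P,P)\cong H_P$ of Lemma \ref{pairing}. These $r$ vectors correspond to the points $\ell'_i\cap\PP(H_P)$. Since $X$ is covered by lines, they are general points of the cubic surface $X\cap\PP(H_P)$. As $r\geq4$, the vectors span $H_P$. Summing the generators as before, we obtain condition (iii) of Proposition \ref{criterion}.
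\end{proof}

\section{Unirationality of the Abel--Jacobi Fibers}

\subsection{Varieties with many fibrations in projective spaces}

The following is a variant of the construction of the quotient by an algebraic relation (see Section IV.4 of \cite{Kol}) in which we keep track of unirationality.

\begin{lem}
\label{chains}
Let $M$ be an irreducible projective variety. For each $\lambda$ in a nonempty set $\Lambda$, let $M_\lambda\subseteq M$ be a dense open subset and let $\pi_\lambda:M_\lambda\rightarrow N_\lambda$ be a morphism which identifies $M_\lambda$ with an open subset of a Severi--Brauer scheme over a variety $N_\lambda$. Then there is a dominant rational map $q:M\dashrightarrow Z$ with the following properties:
\begin{itemize}
\item[(i)] The general fiber of $q$ is irreducible and unirational.
\item[(ii)] For each $\lambda$, the map $q$ is constant on the general fiber of $\pi_\lambda$.
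\item[(iii)] A morphism from $M$ which is constant on all fibers of all $\pi_\lambda$ is constant on the general fiber of $q$.
\end{itemize}
\end{lem}

\begin{proof}
Put $R_\lambda=M_\lambda\times_{N_\lambda}M_\lambda$. A Severi--Brauer scheme with a section is a projective bundle, so each projection $R_\lambda\rightarrow M_\lambda$ is an open subset of a projective bundle.

For a finite word $\omega=\lambda_1\cdots\lambda_k$ in $\Lambda$, an \textit{$\omega$-chain} is a sequence $(x_0,\dots,x_k)$ with $(x_{j-1},x_j)\in R_{\lambda_j}$ for all $j$. The $\omega$-chains form an open subset of a tower of projective bundles over an open subset of $M$. Thus they form an irreducible variety, and those starting at a given general point form a rational variety. The constant sequence at a general point is an $\omega$-chain.

Let $\Gamma_\omega\subseteq M\times M$ be the closure of the set of pairs $(x_0,x_k)$. A general chain can be prolonged at either end by a constant one, so $\Gamma_{\omega\omega'}$ contains both $\Gamma_\omega$ and $\Gamma_{\omega'}$. Choose $\omega$ so that $\Gamma:=\Gamma_\omega$ has maximal dimension. Then $\Gamma_{\lambda\omega}=\Gamma$ for every $\lambda$.

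Choose a dense open subset $M^\circ\subseteq M$ over which the first projection of $\Gamma$ is flat with reduced fibers $\Gamma_x$. Shrinking it, we may assume for $x\in M^\circ$ that the constant sequence at $x$ is an $\omega$-chain, and that $\Gamma_x$ is the closure of the set of endpoints of $\omega$-chains starting at $x$. Each such $\Gamma_x$ is irreducible and unirational, and contains $x$. Define $q$ on $M^\circ$ by sending $x$ to the Hilbert point of $\Gamma_x$.

If $x,y\in M^\circ$ and $(x,y)\in R_\lambda$, then an $\omega$-chain starting at $y$ extends to a $\lambda\omega$-chain starting at $x$. Hence $\Gamma_y\subseteq\Gamma_x$, and equality holds because the dimensions agree. This proves (ii). It also shows that $q$ is constant along chains in $M^\circ$, and so on a dense subset of $\Gamma_x$. Conversely, if $q(y)=q(x)$ then $y\in\Gamma_y=\Gamma_x$. The closure of the fiber of $q$ through $x$ is therefore $\Gamma_x$, which gives (i) and (iii).
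\end{proof}

\subsection{The classes $a_0+na_1$}

\begin{prop}
\label{core}
For every $n\geq3$, the class $v=(1,n)$ has property \textnormal{(U)}.
\end{prop}

\begin{proof}
The class $v$ is primitive and $\dim M(v)=n^2+n+2$. By Theorem \ref{llpz}, $M:=M(v)$ is smooth and projective, $\alpha$ is surjective, and its general fiber is smooth and irreducible. Since $\chi(v,a_2)=1$, there is a universal family on $M$. It suffices to show that the general fiber of $\alpha$ is unirational. We will construct the fibrations needed for Lemma \ref{chains}, then find complete rational curves along their fibers, and finally use these curves to compare $q$ with $\alpha$.

\smallskip
\noindent\textit{Step 1: the fibrations.} By Proposition \ref{links}(i), $v':=(2,n-1)$ and $v$ are linked. In a regular triangle $E'\rightarrow E\rightarrow A_2(\ell)$ we have, by (\ref{euler}),
\[
\dim\Hom(E,A_2(\ell))=1,\qquad \dim\Ext^1(A_2(\ell),E')=n-1\geq2 .
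\]
Let $\Lambda\subseteq F$ be the dense open set of lines which occur in such a triangle. For $\ell\in\Lambda$, let $M_\ell\subseteq M$ be the dense open set of objects $E$ which occur together with $\ell$. The morphism $E\rightarrow A_2(\ell)$ is unique up to a scalar, so $E\mapsto E'$ defines a morphism
\[
\pi_\ell:M_\ell\rightarrow M(v').
\]
By (\ref{twoways}), it identifies $M_\ell$ with an open subset of the Severi--Brauer scheme with fibers $\PP\Ext^1(A_2(\ell),E')$ over an open subset of $M(v')$; we shrink the latter so that it is a variety. Let $q:M\dashrightarrow Z$ be the map which Lemma \ref{chains} attaches to the $\pi_\ell$. The map $\alpha$ is constant on the fibers of every $\pi_\ell$, and hence on the general fiber of $q$. It remains to prove that $q$ is constant on the general fiber of $\alpha$.

\smallskip
\noindent\textit{Step 2: complete rational curves.} We claim that if $W\subseteq M$ is closed of codimension at least 2, and if $(E',\ell)$ is general, then a general line in $\PP\Ext^1(A_2(\ell),E')$ consists of stable objects which do not lie in $W$.

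Let $\mathbb{V}$ be the vector bundle of Lemma \ref{extensions} for the classes $v'$ and $a_2$. Since $\mathbb{V}\rightarrow\mathfrak{M}$ is smooth, the preimage of $W$ has codimension at least 2. We check that the same is true of the locus of extensions which are not stable. As $v$ is primitive, such an extension has Harder--Narasimhan factors of classes $v_1,\dots,v_s$ with $s\geq2$. Their phases lie in $[\phi(v'),2/3]$, and $\phi(v')>0$. If $s\geq3$, the bound of Lemma \ref{strata} is at least 3.

If $s=2$, write $v_1=(x_1,y_1)$ and $v_2=(x_2,y_2)$. From $0<\phi(v_1)\leq2/3$ we get $y_1\geq1$ and $x_1+y_1\geq0$. From $0<\phi(v_2)<\phi(v)<1/3$ we get $x_2,y_2\geq1$. Since $y_1+y_2=n\geq3$, the bound of Lemma \ref{strata} is
\[
-\chi(v_1,v_2)=(x_1+y_1)x_2+y_1y_2\;\geq\; y_1y_2\;\geq\;2 .
\]

In a general fiber of $\mathbb{V}$, the extensions which are not stable or which lie in $W$ thus form a closed cone of codimension at least 2. A general two-dimensional subspace meets this cone only at the origin, which proves the claim. The resulting morphism
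\[
\gamma:\PP^1\rightarrow M\setminus W
\]
maps a dense open subset of $\PP^1$ injectively into a general fiber of $\pi_\ell$. In particular it is not constant. Its image passes through a general point of $M$, so it lies in a general fiber of $\alpha$.

\smallskip
\noindent\textit{Step 3: comparison of $q$ and $\alpha$.} Suppose that $q$ is not constant on the general fiber of $\alpha$. Then some rational function $f$ on $M$, pulled back from $Z$, is not constant on that fiber either. Let $D$ be the divisor of poles of $f$, and let $W$ be the indeterminacy locus of $f:M\dashrightarrow\PP^1$, which has codimension at least 2. Choose $\gamma$ as in Step 2, with image in a general fiber $M(v,c)$.

By Lemma \ref{chains}(ii), $f\circ\gamma$ is constant. On $M\setminus W$ we have $\cO(D)\cong f^*\cO_{\PP^1}(1)$, so $\deg\gamma^*\cO(D)=0$. By Theorem \ref{llpz}(iii), the restriction of $D$ to $M(v,c)$ is numerically a rational multiple of an ample class. The curve $\gamma$ shows that this multiple is zero. Since $c$ is general, $D$ restricts to an effective divisor on $M(v,c)$, and a numerically trivial effective divisor on a projective variety is zero. Hence $f$ is regular on $M(v,c)$, and so it is constant there. This contradiction shows that $q$ and $\alpha$ have the same general fibers, which are unirational by Lemma \ref{chains}(i).
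\end{proof}

\subsection{Proof of Theorem \ref{main}}

We show that $v$ has property (U). The functor $\mathsf{R}$ preserves stability, and it preserves $\alpha$ up to sign and translation. We may therefore assume that $v=(m,n)$ with $m\geq1$ and $n\geq0$. Then
\[
\dim M(v)=m^2+mn+n^2+1,
\]
and this exceeds 10 exactly when $m+n\geq4$.

Fix $s\geq4$. By Proposition \ref{links}(i), consecutive terms of the sequence
\[
(s-1,1),\ (s-2,2),\ \dots,\ (2,s-2),\ (1,s-1)
\]
are linked. The last term has property (U) by Proposition \ref{core}, so all of them do by Proposition \ref{transfer}. This settles the case $n\geq1$. If $n=0$ and $m\geq4$, then $v$ is linked to $(m-1,2)$ by Proposition \ref{links}(ii), and Proposition \ref{transfer} applies once more. \hfill\qedsymbol

\section{Ulrich Bundles and Curves on Cubic Threefolds}

\subsection{Proofs of the corollaries}

Recall that a vector bundle $U$ on $X$ is \textit{Ulrich} if $H^\bullet(U(-j))=0$ for $j=1,2,3$. If $U$ has rank $r$, then it is globally generated with $3r$ sections, it has no intermediate cohomology, and $U(-1)$ is an object of $\Ku(X)$ of class $ra_0$.

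\begin{proof}[Proof of Corollary \ref{ulrich}]
Stable Ulrich bundles of rank $r$ exist by \cite{LMS}, and their twists $U(-1)$ are semistable in $\Ku(X)$ by \cite{FP}. Being the twist of a stable Ulrich bundle is an open condition. The moduli space of these bundles is therefore birational to $M(ra_0)$, compatibly with the Abel--Jacobi maps, and Theorem \ref{main} applies for $r\geq4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
Let $U$ be a general stable Ulrich bundle of rank $r$. A general choice of $r-1$ sections gives an exact sequence
\begin{equation}
\label{serre}
0\rightarrow\cO_X^{r-1}\rightarrow U\rightarrow\cI_C(r)\rightarrow0
\end{equation}
in which $C$ is a smooth curve representing $c_2(U)$. Its degree is $r(3r-1)/2$, and it is connected because (\ref{serre}) gives $H^1(\cI_C)=0$.

Twisting (\ref{serre}) by $-2$ shows that $H^\bullet(\cI_C(r-2))$ is concentrated in degree 2, where it has dimension $r-1$. The same then holds for all curves $C'$ near $C$. By Serre duality the spaces $\Ext^1(\cI_{C'}(r),\cO_X)$ form a vector bundle of rank $r-1$, and (\ref{serre}) is the universal extension at $C$. The universal extension at $C'$ is a small deformation of $U$, so it is again a stable Ulrich bundle.

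The curves in (\ref{serre}) therefore fill a dense subset of an irreducible component $\mathcal{H}$ of the Hilbert scheme. Moreover, $C\mapsto U(-1)$ is a dominant rational map $\mathcal{H}\dashrightarrow M(ra_0)$, compatible with the Abel--Jacobi maps, whose fibers are open in the Grassmannians $G(r-1,H^0(U))$. Let $(U_t(-1))_{t\in T}$ be a family given by property (U) for $ra_0$. After shrinking $T$, the Grassmann bundle with fibers $G(r-1,H^0(U_t))$ is a rational variety which dominates the corresponding fiber of $\mathcal{H}\dashrightarrow J$.
\end{proof}

\begin{rem}
\label{clifford}
Let $f(x_1,\dots,x_4)$ be a nondegenerate cubic form, and let $X$ be the threefold $w^3=f$. By van den Bergh \cite{vdB}, the representations of dimension $3r$ of the generalized Clifford algebra of $f$ correspond to the Ulrich bundles of rank $r$ on $X$. By Coskun--Kulkarni--Mustopa \cite{CKM}, the irreducible representations correspond to the stable bundles. Corollary \ref{ulrich} holds for every smooth cubic, so for $r\geq4$ the moduli space of these irreducible representations maps dominantly to an abelian fivefold with unirational general fiber.
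\end{rem}

\subsection{The moduli spaces of dimension at most 10}
\label{small}

Up to the action of $\mathsf{R}$, Theorem \ref{main} omits the six classes
\[
(1,0),\quad(1,1),\quad(2,0),\quad(2,1),\quad(1,2),\quad(3,0).
\]
For the first three, $\alpha$ is birational onto its image, which is respectively the Fano surface \cite{CG}, a theta divisor \cite{BBF}, and $J$ \cite{Dru,LMS}. For $(2,1)$ the general fiber is birational to $X$ by \cite{LLPZ}, and so it is unirational. The duality $E\mapsto E^\vee(-1)$ exchanges $(2,1)$ and $(1,2)$ up to a power of $\mathsf{R}$. It preserves stability, because the Serre invariant stability condition is unique up to the action of $\widetilde{\mathrm{GL}}{}_2^+(\mathbb{R})$ \cite{FP}. Thus the general nonempty fiber of $\alpha$ is unirational for every primitive class.

This leaves the class $(3,0)$ of Ulrich bundles of rank 3. Our proof does not cover it: in Proposition \ref{links}(ii), three lines give only three vectors in the four-dimensional space $\Ext^1(B,B)$. We do not know whether the general Abel--Jacobi fiber is unirational in this case.

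\begin{thebibliography}{BMMS}

\bibitem[BBF+]{BBF}
A. Bayer, S. Beentjes, S. Feyzbakhsh, G. Hein, D. Martinelli, F. Rezaee, and B. Schmidt, {\sl The desingularization of the theta divisor of a cubic threefold as a moduli space}, Geom. Topol. \textbf{28} (2024)

\bibitem[BLM+]{BLM}
A. Bayer, M. Lahoz, E. Macr\`{\i}, H. Nuer, A. Perry, and P. Stellari, {\sl Stability conditions in families}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{133} (2021)

\bibitem[BLMS]{BLMS}
A. Bayer, M. Lahoz, E. Macr\`{\i}, and P. Stellari, {\sl Stability conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023)

\bibitem[BMMS]{BMMS}
M. Bernardara, E. Macr\`{\i}, S. Mehrotra, and P. Stellari, {\sl A categorical invariant for cubic threefolds}, Adv. Math. \textbf{229} (2012)

\bibitem[CH]{CH}
M. Casanellas and R. Hartshorne, {\sl Stable Ulrich bundles}, with an appendix by F. Geiss and F.-O. Schreyer, Internat. J. Math. \textbf{23} (2012)

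\bibitem[CG]{CG}
H. Clemens and P. Griffiths, {\sl The intermediate Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972)

\bibitem[CKM]{CKM}
E. Coskun, R. Kulkarni, and Y. Mustopa, {\sl On representations of Clifford algebras of ternary cubic forms}, Contemp. Math. \textbf{562} (2012)

\bibitem[DL]{DL}
J.-M. Dr\'ezet and J. Le Potier, {\sl Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{18} (1985)

\bibitem[Dru]{Dru}
S. Druel, {\sl Espace des modules des faisceaux de rang 2 semi-stables de classes de Chern $c_1=0$, $c_2=2$ et $c_3=0$ sur la cubique de $\PP^4$}, Int. Math. Res. Not. (2000)

\bibitem[FP]{FP}
S. Feyzbakhsh and L. Pertusi, {\sl Serre-invariant stability conditions and Ulrich bundles on cubic threefolds}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023)

\bibitem[HRS]{HRS}
J. Harris, M. Roth, and J. Starr, {\sl Abel--Jacobi maps associated to smooth cubic threefolds}, arXiv:math/0202080

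\bibitem[HM]{HM}
J.-M. Hwang and N. Mok, {\sl Rigidity of irreducible Hermitian symmetric spaces of the compact type under K\"ahler deformation}, Invent. Math. \textbf{131} (1998)

\bibitem[IM]{IM}
A. Iliev and D. Markushevich, {\sl The Abel--Jacobi map for a cubic threefold and periods of Fano threefolds of degree 14}, Doc. Math. \textbf{5} (2000)

\bibitem[KS]{KS}
A. King and A. Schofield, {\sl Rationality of moduli of vector bundles on curves}, Indag. Math. \textbf{10} (1999)

\bibitem[Kol]{Kol}
J. Koll\'ar, {\sl Rational Curves on Algebraic Varieties}, Springer-Verlag, Berlin (1996)

\bibitem[Kuz]{Kuz}
A. Kuznetsov, {\sl Derived categories of cubic and $V_{14}$ threefolds}, Proc. Steklov Inst. Math. \textbf{246} (2004)

\bibitem[LMS]{LMS}
M. Lahoz, E. Macr\`{\i}, and P. Stellari, {\sl Arithmetically Cohen--Macaulay bundles on cubic threefolds}, Algebr. Geom. \textbf{2} (2015)

\bibitem[LLPZ]{LLPZ}
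C. Li, Y. Lin, L. Pertusi, and X. Zhao, {\sl Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, arXiv:2406.09124

\bibitem[MT]{MT}
D. Markushevich and A. Tikhomirov, {\sl The Abel--Jacobi map of a moduli component of vector bundles on the cubic threefold}, J. Algebraic Geom. \textbf{10} (2001)

\bibitem[NR]{NR}
M. S. Narasimhan and S. Ramanan, {\sl Geometry of Hecke cycles I}, in \textit{C. P. Ramanujam, a Tribute}, Springer-Verlag (1978)

\bibitem[PY]{PY}
L. Pertusi and S. Yang, {\sl Some remarks on Fano threefolds of index two and stability conditions}, Int. Math. Res. Not. (2022)

\bibitem[vdB]{vdB}
M. van den Bergh, {\sl Linearisations of binary and ternary forms}, J. Algebra \textbf{109} (1987)

\bibitem[Voi]{Voi}
C. Voisin, {\sl Abel--Jacobi map, integral Hodge classes and decomposition of the diagonal}, J. Algebraic Geom. \textbf{22} (2013)

\end{thebibliography}
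\end{document}
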